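# Counting singular hypersurfaces of bounded height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the integral forms of degree $d$ in $n+1$ variables that have coefficients at most $B$ and define a hypersurface with one node and no other singularity. For all $n\ge2$ and $d\ge3$, their number is asymptotic to $cB^{N-n-1}$, where $N$ is the number of coefficients. This is the formula that the conjectures of Batyrev, Manin, and Tschinkel predict for the discriminant. If $d\ge3n+3$, then the same formula counts all the singular forms. More generally, we count the $\delta$-nodal hypersurface sections of any smooth projective $n$-fold over $\mathbf Q$ when $d\ge3\delta(n+1)$.

The main task is to show that singular points of large height are rare. We recover such points from smooth hyperplane sections, using Kronecker's method of factorization, the geometric sieve, and a congruence modulo the square of a coordinate.

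## 1. Introduction

Pick a form of degree $d$ in $n+1$ variables with integer coefficients between $-B$ and $B$. There are about $(2B)^N$ choices, where $N:=\binom{n+d}{n}$, and nearly all of them define smooth hypersurfaces in $\mathbf P^n$. How many are singular?

There is an obvious supply. The forms singular at a given rational point $x$ make up a lattice $\Lambda(x)$ of rank $N-n-1$. So they number about $c(x)B^{N-n-1}$, where
$$c(x):=\operatorname{vol}\bigl((\Lambda(x)\otimes\mathbf R)\cap[-1,1]^N\bigr)\big/\det\Lambda(x).$$
However, the a priori bound on the height of a singular point is a large power of $B$. For points that high, the volume of the box says nothing about the number of lattice points in it.

Nevertheless, summing over $x$ gives the right answer. Call a hypersurface *$\delta$-nodal* if, over $\overline{\mathbf Q}$, it has exactly $\delta$ singular points and each is an ordinary double point. Let $A_1(B)$ be the number of 1-nodal forms in the box.

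**Theorem (1.1)** *Assume $n\ge2$ and $d\ge3$. Set $r:=N-n-1$. Then the series $c_1:=\sum_{x\in\mathbf P^n(\mathbf Q)}c(x)$ converges, and for every $\varepsilon>0$,*
$$A_1(B)=c_1B^r+O(B^{r-3/8+\varepsilon}).$$

For larger $d$, we can allow any number of nodes and any smooth ambient variety, and we can discard the worse singularities. Let $X\subset\mathbf P^M$ be a smooth, geometrically irreducible, projective variety over $\mathbf Q$ of dimension $n\ge2$. Let $V_k$ be the group of integral forms of degree $k$ modulo those vanishing on $X$. It is free. Fix a basis, and denote the corresponding sup norm by $|f|$. Let $N$ now be the rank of $V_d$.

Among the $f\in V_d$ with $|f|\le B$, let $A_\delta(B)$ count those that cut out a $\delta$-nodal hypersurface on $X$. Let $S_\delta(B)$ count those with at least $\delta$ singular points, isolated or not. By a *Galois set*, we mean a finite subset $Z$ of $X(\overline{\mathbf Q})$ stable under the Galois group. The $f$ singular along $Z$ form a lattice $\Lambda(Z)$, and we define $c(Z)$ as we did $c(x)$.

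**Theorem (1.2)** *Assume $\delta\ge1$ and $d\ge3\delta(n+1)$. Set $r:=N-\delta(n+1)$. Then the series $c_\delta:=\sum c(Z)$, taken over the Galois sets of $\delta$ points, converges, and for every $\varepsilon>0$, each of $A_\delta(B)$ and $S_\delta(B)$ is equal to*
$$c_\delta B^r+O(B^{r-1/2+\varepsilon}).$$

For example, if $d\ge3n+3$, then a random form is singular with probability asymptotic to a positive constant times $B^{-n-1}$. If $X$ is a surface, then the theorem counts the rational points on its Severi varieties. For any $X$, let $\delta_0$ be the least degree of a closed point. Then $S_1(B)=S_{\delta_0}(B)$ and $c_{\delta_0}>0$. So for large $d$, the growth of $S_1(B)$ determines $\delta_0$.

Two borderline cases were known. If $n=1$, then a singular form has a repeated factor, and Gauss's lemma controls its height. If $d=2$, then we are counting singular symmetric matrices, and Eskin and Katznelson [9] found the order of growth to be $B^{N-n-1}\log B$. For $n\ge2$ and $d\ge3$, the best earlier upper bound we know comes from the dimension growth theorem of Browning, Heath-Brown, and Salberger [5], [16]. Applied to the discriminant, it gives $O(B^{N-2+\varepsilon})$. So it saves $B^2$ over the trivial bound, whereas the true saving is $B^{n+1}$.

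Several of our tools are borrowed. Katznelson [11] counted singular matrices by summing over the lattices of matrices with a given kernel, and our main terms arise in the same way. Poonen and Voloch [15] considered the analogous sum for forms with a rational zero. Their conjecture that almost no form of degree $d>n+1$ has one is obstructed by zeros of large height.

A singular point $x$ is more accessible than a zero. Modulo a prime dividing $x_0$, it lies on the hyperplane $x_0=0$, and there it makes the hyperplane section singular. So $x_0$ divides an integer that depends on only some of the coefficients. With enough hyperplanes, we can recover the singular points as Kronecker recovered the factors of a polynomial [17, §5.6]; this is how we prove Theorem (1.2).

In low degree, there is no room for many hyperplanes. For Theorem (1.1), we use just one, chosen with care. We then combine a step in the style of Ekedahl's geometric sieve [8], [3] with a divisibility of determinants, as in Heath-Brown's method [10], and with the bound of Bombieri and Pila [4], [14].

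One case is left open. For $3\le d<3n+3$, we count the 1-nodal forms, which make up a dense open subset of the discriminant, but we do not prove that the other singular forms are negligible.

To summarize, Section 2 estimates the lattices $\Lambda(Z)$. Section 3 bounds the number of sections whose singular points are too high or too many. Section 4 assembles the proofs. Section 5 compares Theorem (1.1) with the conjectures of Batyrev, Manin, and Tschinkel [1], [2].

## 2. Lattices of singular sections

Fix $X$, $d$, and $\delta$ with $d\ge2\delta$, and set
$$e:=\delta(n+1)\quad\text{and}\quad r:=N-e.$$
Theorem (1.1) concerns the case $X=\mathbf P^n$ and $\delta=1$, with the monomial bases. We represent a rational point by a primitive integer vector $x$, and write $|x|$ for its sup norm.

Implied constants, and quantities called *bounded*, may depend on $X$, $d$, $\delta$, the bases, and $\varepsilon$. The constants in exponents $O(1)$ and $O(\varepsilon)$ do not depend on $\varepsilon$. Always $B\ge1$. We often use the divisor bound: a nonzero integer $R$ has $O(|R|^\varepsilon)$ divisors. In particular, if $R$ has $\omega(R)$ prime divisors, then $C^{\omega(R)}\ll|R|^\varepsilon$ for each fixed $C$.

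We begin by recalling how to count points. Let $\Lambda\subset\mathbf Z^k$ be a lattice of rank $\rho\ge1$, with successive minima $1\le\lambda_1\le\dots\le\lambda_\rho$. By Minkowski's second theorem, $\prod\lambda_i\asymp\det\Lambda$. Moreover, $\Lambda$ has a basis in which each $v\in\Lambda\otimes\mathbf R$ has $i$th coordinate $O(|v|/\lambda_i)$; see [6, Chs. V, VIII]. Hence
$$\#\{v\in\Lambda:|v|\le B\}\ll\prod(1+B/\lambda_i).\tag{2.1}$$

By Davenport's lemma [7], the number of integer points in a convex body differs from its volume by $O(1+V)$, where $V$ is the largest volume of a projection to a proper coordinate subspace. Apply this in the above basis. We get
$$\#\{v\in\Lambda:|v|\le B\}=c(\Lambda)B^\rho+O(B^{\rho-1}),\quad\text{where }c(\Lambda)\asymp1/\det\Lambda.\tag{2.2}$$
Here $c(\Lambda)$ is defined like $c(x)$, and the constants depend only on $k$. Taking differences, we see that each coset of $\Lambda$ has
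$$O\bigl(B^\rho(1/\det\Lambda+1/B)\bigr)\tag{2.3}$$
points of norm at most $B$.

Next, let $Y\subset\mathbf C^k$ run through the fibers of a constructible family. The closure of $Y$ has bounded degree. So $Y$ has $O(B^{\dim Y})$ integer points of norm at most $B$; we call this the *trivial bound*. If $Y$ is an irreducible curve of degree $D$, then it has only $O(B^{1/D+\varepsilon})$, with a constant depending on $k$, $D$, and $\varepsilon$ alone; this is *Pila's theorem* [14].

Our first lemma says that the $\delta$-nodal sections are fibered in open subsets of linear spaces. For surfaces, compare Kleiman and Piene [12, (3.7)].

**Lemma (2.4)** *If $k\ge2\nu-1$, then being singular at $\nu$ given distinct points of $X(\mathbf C)$ imposes $\nu(n+1)$ independent conditions on $V_k\otimes\mathbf C$.*

*If $Z$ is a Galois set of $\delta$ points, then $\Lambda(Z)$ has $c(Z)B^r+O(B^{r-1})$ elements of norm at most $B$, and all but $O(B^{r-1})$ of them are $\delta$-nodal. The constants are independent of $Z$.*

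To see this, let $z$ be one of the given points. Through each of the others, pass a hyperplane missing $z$. Let $q$ be the product of the squares of their equations. The products of $q$ with linear forms are singular at the other points, and they realize every 1-jet at $z$. To reach degree $k$, multiply by a power of a linear form that is nonzero at $z$. The first assertion follows. So $\Lambda(Z)$ has rank $r$, and (2.2) counts its elements.

Since $d\ge2\delta$, we may instead multiply $q$ by two linear forms vanishing at $z$. These products span all the quadratic terms at $z$. As the choices vary, they have no common zero off $Z$. So, by Bertini's theorem, the general member of $\Lambda(Z)\otimes\mathbf C$ is $\delta$-nodal. The trivial bound disposes of the remaining members, and the lemma follows.

On projective space, we can be more precise.

**Lemma (2.5)** *Let $X=\mathbf P^n$, $\delta=1$, and $d\ge3$. Then $\det\Lambda(x)\asymp|x|^{(d-1)(n+1)}$, and*
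$$\#\{f\in\Lambda(x):|f|\le B\}\ll B^r\bigl(|x|^{-2(n+1)}+B^{-(n+1)}\bigr).$$

Indeed, $\Lambda(x)$ is the kernel of the map $V_d\to\mathbf Z^{n+1}$ given by $f\mapsto\nabla f(x)$. The image has index $d$, as we see by moving $x$ to $(1,0,\dots,0)$. So $d\cdot\det\Lambda(x)$ is the length of the exterior product of the rows of this map. That length is continuous and homogeneous of degree $(d-1)(n+1)$ in $x$, and it vanishes at no nonzero real vector. This gives the first assertion.

The linear forms vanishing at $x$ are spanned over $\mathbf Q$ by integral forms of norm at most $|x|$. Hence all the minima of $\Lambda(x)$ satisfy $\lambda_i\ll|x|^2$. If $|x|^2\le B$, then (2.1) gives the bound $B^r/\det\Lambda(x)$, which suffices. Otherwise, write $B=|x|^{2\theta}$ with $0\le\theta<1$. Then $\min(\lambda_i,B)\gg\lambda_i^\theta$. So (2.1) gives the bound
$$B^r(\det\Lambda(x))^{-\theta}\ll B^{r-(n+1)},$$
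as required.

Return to an arbitrary $X$. We will measure a Galois set by its projections to lines. Define a *frame* to be a sequence of integral linear forms $y_0,\dots,y_n$ with no common zero on $X$. It defines a finite map $X\to\mathbf P^n$. Call it *adapted to $Z$* if $y_0$ vanishes nowhere on $Z$ and this map is étale along $Z$.

Call a linear form $\ell$ *transverse* to $f$ if $df$ and $d\ell$ are independent on $X$ at every point of $X$ where $f=\ell=0$. Then $\ell$ vanishes at no singular point of $f$. Suppose $f$ has at most $e$ singular points. Call a frame *adapted to $f$* if it is adapted to the set of these points and if all the forms
$$y_0\quad\text{and}\quad y_j-iy_0\qquad(1\le j\le n,\ 0\le i\le e)$$
are transverse to $f$.

By Bertini's theorem, a general sequence $y_0,\dots,y_n$ is a frame adapted to a given $f$, or to a given $Z$ of at most $e$ points. The exceptional sequences lie on a hypersurface of bounded degree. No such hypersurface contains a sufficiently large grid. So there is a finite set of frames that contains one adapted to each such $f$ and one adapted to each such $Z$. Fix this set; from now on, all frames belong to it.

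Given a frame adapted to a Galois set $Z$, let $\varphi_j$ be the primitive squarefree integral polynomial whose roots are the values of $y_j/y_0$ on $Z$. It is unique up to sign. Define the *height* of $Z$ by
$$H(Z):=\min\ \max_{1\le j\le n}|\varphi_j|,$$
where the minimum is over the adapted frames. Let $\Lambda_k(Z)\subset V_k$ be the lattice of sections singular along $Z$.

**Lemma (2.6)** *There are $O(T^{n(\delta+1)})$ Galois sets $Z$ of $\delta$ points with $H(Z)\le T$. For any Galois set $Z$ of $\delta$ points and any $k$ with $2\delta\le k\le d$,*
$$\det\Lambda_k(Z)\gg H(Z)^{2(k-2\delta+1)}.$$

The first assertion holds because the frame and $\varphi_1,\dots,\varphi_n$ confine $Z$ to a set of bounded size.

For the second, take an adapted frame and a $j$ with $|\varphi_j|\ge H(Z)$. View $\varphi:=\varphi_j$ as a binary form in $y_0,y_j$, say of degree $\nu\le\delta$. Let $E\subset V_k\otimes\mathbf Q$ be the space of binary forms of degree $k$ in $y_0,y_j$. Since the frame is étale along $Z$, a member of $E$ is singular along $Z$ if and only if $\varphi^2$ divides it. So, by Gauss's lemma, $\Lambda_k(Z)\cap E$ contains $\varphi^2\,\mathbf Z[y_0,y_j]_{k-2\nu}$ with bounded index.

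The determinant of the latter lattice is continuous and homogeneous of degree $2(k-2\nu+1)$ in $\varphi$, and it vanishes at no nonzero real $\varphi$. Hence
$$\det(\Lambda_k(Z)\cap E)\gg|\varphi|^{2(k-2\delta+1)}.$$
Now, $\det\Lambda_k(Z)$ is the product of this determinant and that of the projection of $\Lambda_k(Z)$ orthogonal to $E$. The projection lies in that of $V_k$, which is one of finitely many lattices. So its determinant is $\gg1$, and the lemma follows.

## 3. Singular points of large height

Everything in this section rests on the following divisibility.

**Lemma (3.1)** *Let $\ell$ be an integral linear form of bounded norm, transverse to some $f^*\in V_d$ with $|f^*|\le B$. Then there is a positive integer $R\ll B^{O(1)}$, depending only on $\ell$ and $f^*$, with the following property. Let $f\equiv f^*$ modulo $\ell V_{d-1}$, and let $z\in X(\overline{\mathbf Q})$ be a singular point of $f$. Let $v$ be a $p$-adic valuation of $\overline{\mathbf Q}$, and scale $z$ so that $\min v(z_i)=0$. Then $v(\ell(z))\le v(R)$.*

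To prove this, fix generators $F_1,F_2,\dots$ for the ideal of integral forms vanishing on $X$. Lift $f^*$ to an integral form $F^*$ with coefficients $O(B)$. Form the matrix with rows $\nabla F_i$, $\nabla F^*$, and $\nabla\ell$. Let $\mathfrak a$ be the ideal generated by its minors of order $M-n+2$, by the $F_i$, by $F^*$, and by $\ell$.

By transversality, $\mathfrak a$ has no zero in $\mathbf P^M(\mathbf C)$. So, by the effective Nullstellensatz [13], $\mathfrak a\otimes\mathbf Q$ contains all the monomials of some bounded degree. By Cramer's rule, $\mathfrak a$ contains $R$ times each of them, for some positive integer $R\ll B^{O(1)}$.

Now, $f$ has a lift $F=F^*+\ell G$ with $G$ integral. Since $F(z)=0$, we have the following congruences in the valuation ring of $v$:
$$F^*(z)\equiv0\quad\text{and}\quad\nabla F^*(z)\equiv\nabla F(z)-G(z)\nabla\ell\pmod{\ell(z)}.$$
Moreover, $\nabla F(z)$ lies in the span of the $\nabla F_i(z)$, which has dimension $M-n$. Hence every generator of $\mathfrak a$ vanishes at $z$ modulo $\ell(z)$. Some monomial is a unit at $z$, so $R$ too vanishes modulo $\ell(z)$. This proves the lemma.

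When $d$ is large, we can apply the lemma to many hyperplanes at once, and still have coefficients to spare.

**Proposition (3.2)** *Assume $d\ge3e$. Set $a:=n(\delta+1)$, and let $T\ge1$. Consider the $f\in V_d$ with $|f|\le B$.*

(1) *Only $O(B^{r-1+\varepsilon})$ of them have more than $\delta$ singular points.*

(2) *Only $O\bigl(B^{r+\varepsilon}(T^{-a}+B^{-1})\bigr)$ of them have a singular locus $Z$ of exactly $\delta$ points with $H(Z)>T$.*

First consider the $f$ with more than $e$ singular points, possibly infinitely many. As in [12, (4.2)], select $e+1$ of the points. Since $d\ge2e+1$, Lemma (2.4) shows that these $f$ lie in a fixed variety of dimension at most
$$(e+1)n+N-(e+1)(n+1)=r-1.$$
So the trivial bound suffices for them.

It remains to count the $f$ with exactly $\nu$ singular points, where $\delta\le\nu\le e$. We may fix $\nu$ and a frame, and count only the $f$ to which it is adapted. Set $J:=n$ if $\nu=\delta$, and $J:=\lfloor e/\nu\rfloor$ otherwise. Then $1\le J\le n$. Set
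$$\Pi:=\prod_{j=1}^J\prod_{i=0}^{\nu}(y_j-iy_0)\quad\text{and}\quad k:=d-J(\nu+1).$$
Since $J\nu\le e$ and $J+2\nu\le2J\nu+1$, we have $k\ge2\nu-1$. Let $N'$ be the rank of $V_k$.

Our $f$ fall into $O(B^{N-N'})$ classes modulo $\Pi V_k$. Fix a class, and let $f^*$ be one of our sections in it. The others have the form
$$f=f^*+\Pi t\quad\text{with }t\in V_k\text{ and }|t|\ll B.$$
We claim that they give rise to only $O(B^\varepsilon)$ sequences $\varphi_1,\dots,\varphi_J$.

Take a factor $\ell=y_j-iy_0$ of $\Pi$, and let $R$ be as in Lemma (3.1). Fix a valuation $v$. Above each root of $\varphi_j$, choose a singular point $z$ of $f$, scaled as in the lemma. Since $\varphi_j$ is primitive, Gauss's lemma gives
$$v(\varphi_j(i))=\sum_z\Bigl(v(\ell(z))-\min\bigl(v(y_0(z)),v(y_j(z))\bigr)\Bigr)\le\nu\,v(R).$$
So $\varphi_j(i)$ divides $R^\nu$, and has $O(B^\varepsilon)$ possible values. The values at $i=0,\dots,\nu$ determine $\varphi_j$. The claim follows, and we may fix $\varphi_1,\dots,\varphi_J$.

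Suppose $\nu>\delta$. Each singular point now lies in a fixed subvariety of dimension at most $n-J$, and $\Pi$ does not vanish at it. Once the $\nu$ points are given, $t$ is subject to $\nu(n+1)$ independent conditions by Lemma (2.4). So $t$ lies in a set of dimension at most
$$N'+\nu(n-J)-\nu(n+1)=N'-\nu(J+1)\le N'-e-1.$$
These sets form a constructible family. So the trivial bound yields (1).

Suppose $\nu=\delta$. Then $\varphi_1,\dots,\varphi_n$ leave a bounded number of choices for $Z$. Given $Z$, the section $t$ lies in a coset of $\Lambda_k(Z)$, which has rank $N'-e$. Here $k=d-a$, and
$$k-2\delta+1\ge2n\delta-n+\delta+1\ge a/2.$$
So Lemma (2.6) gives $\det\Lambda_k(Z)\gg T^a$. Now (2.3) yields (2), and the proposition is established.

For the rest of the section, take $X=\mathbf P^n$ and $\delta=1$, and assume only $d\ge3$. We need a hyperplane that behaves well at every prime at which it meets the node. We find it with a simple sieve.

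**Lemma (3.3)** *Let $y\in\mathbf Z^k$ be primitive, $R$ a positive integer, and $P$ a nonzero form of bounded degree in $k$ variables. Then there is a primitive $u\in\mathbf Z^k$ such that*
$$|u|\ll R^\varepsilon,\quad P(u)\ne0,\quad\gcd(u\cdot y,R)=1,\quad|u\cdot y|\gg|y|R^{-\varepsilon}.$$

Consider the $u$ with $|u|\le L$. For each $q$, the condition $q\mid u\cdot y$ defines a lattice of index $q$. So, by (2.2) and inclusion-exclusion, $u\cdot y$ is prime to $R$ for at least
$$2^{-\omega(R)}(2L)^k-O(2^{\omega(R)}L^{k-1})$$
of these $u$. Only $O(L^{k-1})$ of them have $P(u)=0$ or $|u\cdot y|<|y|$. Hence some $u$ survives if $L$ is a large multiple of $4^{\omega(R)}$. Dividing it by the greatest common divisor of its entries gives the required vector.

Given a form $f$, write $f_0(x_1,\dots,x_n)$ for its restriction to $x_0=0$. Given $x$, write $x':=(x_1,\dots,x_n)$. Call a 1-nodal form $f$ with node $x$ *prepared* if $x_0>0$, if $f_0$ is nonsingular, and if the Hessian matrix of $f_0$ at $x'$ has rank $n-1$ modulo every prime dividing $x_0$.

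**Lemma (3.4)** *Let $f$ be 1-nodal with $|f|\le B$, and let its node have norm $H$. Then $f$ becomes prepared after a change of coordinates in $\mathrm{GL}_{n+1}(\mathbf Z)$ whose matrix and inverse have entries $\ll B^{O(\varepsilon)}$. In the new coordinates, $x_0\gg HB^{-O(\varepsilon)}$.*

Indeed, take a frame adapted to $f$. By Lemma (3.1), each $y_j(x)$ divides a positive integer $\ll B^{O(1)}$. Hence $H\ll B^{O(1)}$.

Let $Q$ be the Hessian matrix of $f$ at $x$. By Euler's formula, $Qx=0$. So $Q$ induces a bilinear form on $\mathbf Z^{n+1}/\mathbf Zx$. It has nonzero determinant, since $x$ is a node. Its adjugate is a nonzero quadratic form $Q^*$ on the lattice of linear forms vanishing at $x$. Over any field, if $w$ is a nonzero linear form vanishing at $x$, then $Q$ is nondegenerate on $(\ker w)/\langle x\rangle$ if and only if $Q^*(w)\ne0$. To check this, take $w$ as a coordinate; then $Q^*(w)$ is the corresponding cofactor.

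Set $\ell_1:=y_0$ and $a_1:=\ell_1(x)$. Then $a_1\ne0$. Apply Lemma (3.3) to $x$ and $|a_1|$. We get a linear form $\ell_2$ of norm $\ll B^{O(\varepsilon)}$ such that $a_2:=\ell_2(x)$ is prime to $a_1$, such that $|a_2|\gg HB^{-O(\varepsilon)}$, and such that
$$Q^*(w)\ne0,\quad\text{where }w:=a_2\ell_1-a_1\ell_2.$$
The last requirement is permitted because $Q^*(w)$ is a quadratic form in $\ell_2$, and it equals $a_1^2Q^*(\ell_2)$ when $\ell_2(x)=0$. Note that $Q^*(w)\ll B^{O(1)}$.

Since $\ell_1$ is transverse to $f$, so are all but a bounded number of members of the pencil spanned by $\ell_1$ and $\ell_2$. Apply Lemma (3.3) again, now to $(a_1,a_2)$ and $|Q^*(w)|$. We get coprime integers $\alpha,\beta\ll B^{O(\varepsilon)}$ such that $\ell:=\alpha\ell_1+\beta\ell_2$ is transverse to $f$, such that $\ell(x)$ is prime to $Q^*(w)$, and such that $|\ell(x)|\gg HB^{-O(\varepsilon)}$.

Let $p$ divide $\ell(x)=\alpha a_1+\beta a_2$. Modulo $p$, the nonzero vectors $(\alpha,\beta)$ and $(a_2,-a_1)$ are proportional. So $\ell$ is a unit multiple of $w$ modulo $p$, and $Q^*(w)\not\equiv0$. Hence $\ell\not\equiv0$, and $Q$ has rank $n-1$ on $\ker\ell$ modulo $p$.

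In particular, $\ell$ is primitive, since a prime dividing $\ell$ would divide $\ell(x)$. Extend $\ell$ to a basis of the integral linear forms with entries $\ll B^{O(\varepsilon)}$. Take $\ell$ as the new $x_0$, and change the sign of $x$ if necessary. Then $f$ is prepared, and the lemma holds.

**Proposition (3.5)** *Let $K,T\ge1$. Consider the prepared forms $f$ with $|f|\le B$ whose node satisfies $x_0\ge T$ and $|x|\le Kx_0$. Their number is*
$$O\bigl(K^{n+1}B^{r+1/2+\varepsilon}(T^{-1}+B^{-1})\bigr).$$

To prove this, write
$$f=g+x_0^{d-1}t,\quad\text{where }g:=f_0+x_0f_1+\dots+x_0^{d-2}f_{d-2}.$$
Here the $f_i$ are forms in $x_1,\dots,x_n$, and $t=t_0x_0+\dots+t_nx_n$. Thus $g$ has $r$ coefficients, and it includes $f_1$ because $d\ge3$. Write the node as $x=(m,x')$. Since $x$ is primitive, $x'$ defines a point $\xi\in\mathbf P^{n-1}(\mathbf Z/m)$. The equation $\nabla f(x)=0$ gives
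$$\nabla f_0(x')\equiv0\quad\text{and}\quad f_1(x')\equiv0\pmod m,\tag{3.5.1}$$
$$\partial_jg(x)\equiv0\pmod{m^2}\quad\text{for }1\le j\le n.\tag{3.5.2}$$

We first count the triples $(g,m,\xi)$. Fix $f_0$. Apply Lemma (3.1) with $\ell:=x_0$ and $f^*:=f_0$. It shows that $m$ divides a fixed positive integer $\ll B^{O(1)}$. So $m$ has $O(B^\varepsilon)$ possible values. Fix one.

Let $p$ divide $m$. Modulo $p$, the Hessian of $f_0$ at $x'$ has rank $n-1$, and its kernel is spanned by $x'$. So $\xi$ reduces to an isolated reduced point of the scheme $\nabla f_0=0$. By Bézout's theorem, there are at most $(d-1)^n$ such points. Since its tangent space is zero, each lifts to at most one solution modulo any power of $p$. Hence $\xi$ has at most $(d-1)^{n\omega(m)}\ll B^\varepsilon$ possible values.

Given $\xi$, the second congruence in (3.5.1) confines $f_1$ to a lattice of index $m\ge T$. Use (2.3) for $f_1$, and choose the remaining $f_i$ freely. The number of triples is then
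$$O\bigl(B^{r+\varepsilon}(T^{-1}+B^{-1})\bigr).$$

Now fix a triple. We must show that $O(K^{n+1}B^{1/2+\varepsilon})$ of our forms belong to it. The node determines the form, because if $x_0^{d-1}t$ is singular at a point with $x_0\ne0$, then $t=0$. So it suffices to count nodes.

Let $y$ be one of these nodes. Any other one can be written $x=\lambda y+mv$, with $\lambda$ an integer prime to $m$ and $v\in\mathbf Z^{n+1}$. Form the matrix
$$A:=\bigl(\partial_j\partial_ig(y)\bigr)_{1\le j\le n,\ 0\le i\le n}.$$
By Taylor's formula,
$$\partial_jg(x)\equiv\lambda^{d-1}\partial_jg(y)+m\lambda^{d-2}(Av)_j\pmod{m^2}.$$
Both $x$ and $y$ satisfy (3.5.2). Hence $Av\equiv0\pmod m$. By Euler's formula, also $Ay\equiv0\pmod m$.

Modulo $m$, the matrix $A$ contains the Hessian of $f_0$ at $y'$. So for each $p$ dividing $m$, some $n-1$ rows of $A$ have a maximal minor prime to $p$. Modulo the $p$-part of $m$, the kernel of those rows is free of rank 2. It contains $y$, which is nonzero modulo $p$ and so is part of a basis. By the Chinese remainder theorem, there is a $w\in\mathbf Z^{n+1}$ such that every $v$ above is a combination of $y$ and $w$ modulo $m$. Therefore all our nodes lie in
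$$\Gamma:=\mathbf Zy+\mathbf Z\,mw+m^2\mathbf Z^{n+1}.$$

Let $\Gamma'\subset\Gamma$ be the lattice generated by the nodes, and $\rho$ its rank. Suppose $\rho\ge3$. The exterior product of any $\rho$ vectors of $\Gamma$ is divisible by $m^{2\rho-3}$, hence by $m^\rho$. So $\det\Gamma'\ge m^\rho$. On the other hand, the nodes have norm at most $Km$, so all the minima of $\Gamma'$ are $O(Km)$. By (2.1), there are $O(K^\rho)$ nodes, as required.

Suppose $\rho\le2$. Then the nodes lie on a line. In the chart $x_0=1$, parameterize it as $z(\tau):=z_0+\tau z_1$ with $z_1\ne0$. For each $\tau\in\mathbf C$, there is a unique linear form $t(\tau)$ such that $g+x_0^{d-1}t(\tau)$ is singular at $z(\tau)$. Its coefficients are polynomials in $\tau$ of degree at most $d$. For $j\ge1$, we have
$$t_j(\tau)=-\partial_jg(1,z(\tau))=-\partial_jf_0(z_1)\,\tau^{d-1}+\text{lower terms}.$$
Since $f_0$ is nonsingular, one of these has degree $d-1\ge2$. So $t(\tau)$ traces out an irreducible curve $Y\subset\mathbf C^{n+1}$ of degree at most $d$.

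This curve is not a line. Otherwise, $t(\tau)=t'+h(\tau)t''$ for fixed linear forms $t',t''$ and a polynomial $h$ of degree at least 2. Let $\tau_0$ correspond to one of our forms $f$. If $h(\tau)=h(\tau_0)$ has a root other than $\tau_0$, then $f$ has a second singular point. If not, then the derivative of $h$ vanishes at $\tau_0$. Differentiating the last display, we then find that the Hessian of $f$, in the chart $x_0=1$, kills $z_1$ at the node. Neither can happen to a 1-nodal form.

So $Y$ has degree at least 2. By Pila's theorem, it contains $O(B^{1/2+\varepsilon})$ integer points of norm at most $B$. This finishes the proof of Proposition (3.5).

## 4. Proofs of the theorems

We first prove Theorem (1.1). The node of a 1-nodal form is rational, being unique. There are $O(T^{n+1})$ rational points with $|x|\le T$, and Lemma (2.5) gives $c(x)\ll|x|^{-2(n+1)}$. Hence $\sum c(x)$ converges; in fact,
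$$\sum_{|x|>T}c(x)\ll\sum_{|x|>T}|x|^{-2(n+1)}\ll T^{-(n+1)}.\tag{4.1}$$
Define $T_1$ by $T_1^{n+1}=B^{1/2}$. We divide the nodes into three ranges.

Suppose $|x|\le T_1$. By Lemma (2.4), each such $x$ is the node of $c(x)B^r+O(B^{r-1})$ of our forms. By (4.1), the total is
$$c_1B^r+O(B^{r-1/2}).$$

Suppose $T_1<|x|\le B^{7/8}$. By Lemma (2.5) and (4.1), these nodes contribute
$$\ll B^r\bigl(T_1^{-(n+1)}+B^{-(n+1)/8}\bigr)\ll B^{r-3/8},$$
since $n\ge2$.

Suppose $|x|>B^{7/8}$. By Lemma (3.4), one of $O(B^{O(\varepsilon)})$ changes of coordinates turns $f$ into a prepared form of norm $\ll B^{1+O(\varepsilon)}$. Its node satisfies
$$x_0\gg B^{7/8-O(\varepsilon)}\quad\text{and}\quad|x|\ll B^{O(\varepsilon)}x_0.$$
By Proposition (3.5), these nodes contribute
$$\ll B^{r+1/2-7/8+O(\varepsilon)}=B^{r-3/8+O(\varepsilon)}.$$
Adding the three contributions and rescaling $\varepsilon$, we obtain Theorem (1.1).

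We now prove Theorem (1.2). Set $a:=n(\delta+1)$. In the proof of Proposition (3.2), we saw that $d-a-2\delta+1\ge a/2$. So Lemma (2.6) gives $c(Z)\ll H(Z)^{-3a}$ for each Galois set $Z$ of $\delta$ points. The same lemma says that $O(T^a)$ of these sets have $H(Z)\le T$. Hence $\sum c(Z)$ converges, and its terms with $H(Z)>T$ sum to $O(T^{-2a})$.

Define $T$ by $T^a=B^{1/2}$, and set
$$\Sigma:=\sum_{H(Z)\le T}\#\{f\in\Lambda(Z):|f|\le B\}.$$
By Lemma (2.4),
$$\Sigma=c_\delta B^r+O(B^{r-1/2}).$$

A $\delta$-nodal section occurs in at most one term of $\Sigma$. By Lemma (2.4) again, the other sections contribute $O(T^aB^{r-1})$ in all. Hence
$$A_\delta(B)\ge\Sigma-O(B^{r-1/2}).$$
On the other hand, a section with at least $\delta$ singular points either occurs in $\Sigma$ or is counted in Proposition (3.2). Hence
$$S_\delta(B)\le\Sigma+O(B^{r-1/2+\varepsilon}).$$
Since $A_\delta(B)\le S_\delta(B)$, Theorem (1.2) follows.

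## 5. Batyrev and Tschinkel's prediction

Let $\Delta\subset\mathbf P^{N-1}$ be the discriminant hypersurface of forms of degree $d$ on $\mathbf P^n$, and set $r:=N-n-1$. In this section, we work out what the general conjectures predict for $\Delta$, and we derive that prediction from our estimates.

Batyrev and Manin [1] proposed that the number of rational points of height at most $B$ on a suitable open subset of a variety should grow like $B^\alpha(\log B)^{\beta-1}$. The exponents are computed on a resolution, with hyperplane class $h$ and canonical class $K$. Namely, $\alpha$ is the least $t$ such that $th+K$ lies in the closed effective cone, and $\beta$ is the codimension of the smallest face of that cone containing $\alpha h+K$. Batyrev and Tschinkel [2] considered the case where $\alpha h+K$ defines a fibration. They proposed that the leading constant should then be the sum of the constants of the fibers.

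To resolve $\Delta$, form the incidence variety
$$I:=\{(f,x)\in\mathbf P^{N-1}\times\mathbf P^n:\nabla f(x)=0\}.$$
It is a $\mathbf P^{r-1}$-bundle over $\mathbf P^n$. So its Picard group is generated by $h$ and the pullback $h'$ of the hyperplane class of $\mathbf P^n$. It is also a complete intersection of $n+1$ divisors of class $h+(d-1)h'$. By adjunction,
$$K=-rh+(n+1)(d-2)h'.$$
If $t<r$, then $th+K$ is negative on the lines in the fibers, and these lines cover $I$. If $t\ge r$ and $d\ge2$, then $th+K$ is nef. Thus $\alpha=r$.

If $d=2$, then $rh+K=0$, and so $\beta=2$. This accounts for the logarithm found by Eskin and Katznelson. If $d\ge3$, then $rh+K$ is a positive multiple of $h'$, which spans an edge of the effective cone. So $\beta=1$, and the fibration is $I\to\mathbf P^n$. By (2.2) and Möbius inversion, the fiber over $x$ has the constant $c(x)/2\zeta(r)$. Hence the following corollary confirms the prediction, constant included.

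**Corollary (5.1)** *Assume $n\ge2$ and $d\ge3$. Let $U$ be a nonempty open subset of $\Delta$, defined over $\mathbf Q$ and contained in the locus of 1-nodal hypersurfaces. Then the number of rational points of $U$ of height at most $B$ is*
$$\frac{B^r}{2\zeta(r)}\sum_xc(x)+O_U(B^{r-3/8+\varepsilon}),$$
*where the sum is over the $x\in\mathbf P^n(\mathbf Q)$ whose fiber meets $U$.*

Indeed, count the integral forms lying over $U$. If the fiber over $x$ meets $U$, then by the trivial bound, all but $O_U(B^{r-1})$ of the elements of $\Lambda(x)$ of norm at most $B$ lie over $U$. Otherwise, none do. So in the first range of Section 4, we simply restrict the sum over $x$. In the other two ranges, the upper bounds remain valid.

Each rational point is represented by two primitive forms. Since $r\ge7$, Möbius inversion preserves the error term, and it yields the stated formula.
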